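# Complete intersection theorems for permutations: cross-intersecting families, non-trivial families, and an explicit range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all large $n$ and every $t$, we determine the cross-$t$-intersecting pairs $A,B\subseteq S_n$ that maximize $|A||B|$. This was previously known for $n\ge 400t$. We also prove, for all large $n$ and every $t$, Ellis's conjecture on the largest non-trivial $t$-intersecting families, which generalizes the Cameron–Ku conjecture. By a different method, we prove the Deza–Frankl bound $(n-t)!$, with uniqueness, for all $n\ge 2t+16$, with no largeness assumption. That proof uses a new sharp edge-isoperimetric inequality for $S_n$.

## 1. Introduction

Identify $\sigma\in S_n$ with its set of *cells* $\{(i,\sigma(i))\}\subseteq[n]^2$. Families $A,B$ are *cross-$t$-intersecting* if $|\sigma\cap\tau|\ge t$ for all $\sigma\in A$, $\tau\in B$. If this holds with $B=A$, then $A$ is *$t$-intersecting*.

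A *matching* is a set of cells with no two in the same row or column. For a matching $H$, put
$$F(H,a)=\{\sigma\in S_n:|H\setminus\sigma|\le a\}.$$
If $|H|=t+a+b$, then $F(H,a)$ and $F(H,b)$ are cross-$t$-intersecting. We call them a *Frankl pair*. When $a=b$ we call $F(H,a)$ a *Frankl family*, and when $a=b=0$ a *$t$-coset*. A $t$-intersecting family is *non-trivial* if it lies in no $t$-coset. An example is
$$\mathcal D=\{\sigma:\sigma\text{ fixes }1,\dots,t\text{ and some }j>t+1\}\cup\{(i\ \ t+1):i\le t\}.$$

Ellis [5] ends his paper on the Cameron–Ku conjecture with two general conjectures. The first, also made in [8], is that every largest $t$-intersecting family is a Frankl family. In particular, the maximum should be $(n-t)!$ for $n\ge2t+1$. The second is that every largest non-trivial family is a Frankl family or a double translate $\pi\mathcal D\pi'$.

### Previous results

**One family.** The case $t=1$ is due to Deza and Frankl [3], with uniqueness in [2, 13]. The bound for $t=2$ is in [14]. Ellis, Friedgut and Pilpel [8] treated $n\ge n_0(t)$. After [12, 10, 11, 16], Keller, Kupavskii, Lifshitz and Sheinfeld [9] proved:

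> **(KKLS)** For all sufficiently large $n$ and all $t$, every largest $t$-intersecting family in $S_n$ is a Frankl family.

The best range I know that holds for every $t$ without a largeness assumption is $n\ge400t$, due to Wen and Lv [18].

**Two families.** The bound $|A||B|\le(n-t)!^2$ was proved for $t=1$, $n\ge 4$ in [5], for $n\ge n_0(t)$ in [8], for $n\ge Ct$ in [10], and for $n\ge400t$ in [18]. Wen and Lv note that the iterative method of [9, 11, 16] does not seem to extend directly to two families.

**Non-trivial families.** Ellis's second conjecture was known for $n\ge n_0(t)$ [5, 6] and for $n\ge400t$ [18]. For large $n$, the stability theorem of [9] gives it whenever some non-trivial Frankl family has size at least $(1-1/\mathrm e+\Omega(1))(n-t)!$. This leaves open roughly $n/400<t<0.39n$.

### New results

**Theorem A (complete cross-intersection theorem).** *There is $n_0$ such that, for all $n\ge n_0$ and $1\le t\le n$, every cross-$t$-intersecting pair in $S_n$ that maximizes $|A||B|$ is a Frankl pair. If also $n\ge2t+1$, then every cross-$t$-intersecting pair satisfies $|A||B|\le(n-t)!^2$, with equality only if $A=B$ is a $t$-coset.*

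The threshold $2t+1$ is sharp, by (3.1) below.

**Theorem B (complete non-trivial intersection theorem).** *There is $n_0$ such that, for all $n\ge n_0$ and $1\le t\le n-3$, every largest non-trivial $t$-intersecting family in $S_n$ is a Frankl family or a double translate of $\mathcal D$.*

For $t\ge n-2$ there are no non-trivial families.

**Theorem C.** *For all $t\ge1$ and $n\ge2t+16$, every $t$-intersecting family in $S_n$ has size at most $(n-t)!$, with equality only for $t$-cosets.*

Let $E(A)$ be the number of unordered pairs in $A$ that differ by a transposition. Ben Efraim conjectured that initial segments of the lexicographic order maximize $E(A)$, or equivalently minimize the edge boundary in the transposition graph. This was known for multiples of $(n-1)!$ by [4], and for size $(n-t)!$ with $n\ge n_0(t)$ by Ellis, Filmus and Friedgut [7].

**Theorem D.** *For all $n,m\ge1$ and $A\subseteq S_n$,*
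$$\Phi_m(A):=\Big(\binom m2-1\Big)|A|+\frac{|A|^2}{m!}-2E(A)\ \ge\ 0.$$
*If $n\ge m\ge7$ and $|A|\le m!$, then some $(n-m)$-coset $K$ satisfies $|A\setminus K|\le2\Phi_m(A)$.*

For integers $1\le a\le m+1\le n$, the lexicographic segment of size $a\cdot m!$ is regular of degree $\binom m2+a-1$, so it has $\Phi_m=0$. Thus Ben Efraim's conjecture holds for all these sizes and all $n$.

**What remains open.** I do not compute $n_0$ in Theorems A and B. Theorem C is new only for $n$ below the threshold in (KKLS), and it misses fifteen values of $n$ from the conjectured range for each $t$. Ben Efraim's conjecture for general sizes remains open.

**Methods.** Theorems A and B come from an induction on $n-t$ with $n$ fixed. Its key inequality (2.3) develops the bootstrapping lemma of [5], using the fixing operation of [2]. The use of spread links follows Kupavskii and Zakharov [12]. Theorem C follows the "eigenvalues, then stability" plan of [5, 8], with a new explicit weighting of the characters.

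Write $D_k$ for the number of derangements of $[k]$. At least $D_k$ bijections of a $k\times k$ block avoid any given matching, and $D_k\ge k!/3$ for $k\ne1$.

For a cell $e$, put $A[e]=\{\sigma\in A:e\in\sigma\}$. If $e\notin\tau$, exactly one permutation containing $e$ differs from $\tau$ by a transposition. We call it $\tau^e$.

## 2. The structure of large cross-intersecting pairs

Fix a large $n$. Let $\Delta(\sigma,\tau)=n-|\sigma\cap\tau|$. Call $A,B$ *$d$-close* if $\Delta\le d$ on $A\times B$, that is, if they are cross-$(n-d)$-intersecting. Let $P(d)$ be the maximum of $|A||B|$ over such pairs, with $P(-1)=0$.

For $f+a\le n$ and $0\le d\le n-1$, define
$$U(f,a)=\binom{n-f}{a}(f+a)!,\qquad Q(d)=\max_{f+a+b=d}U(f,a)U(f,b).$$
All parameters are non-negative integers. If $|H|=n-f$, then choosing $a$ cells of $H$ and a bijection of the resulting $(f+a)\times(f+a)$ block gives
$$|F(H,a)|\le U(f,a),\qquad |F(H,a)|\ge U(f,a)/3\quad\text{if }f+a\ne1.\tag{2.1}$$

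**Lemma 2.1.** *Let $1\le d\le n-1$.*

1. *$Q(d-1)\le33\,Q(d)/(n+d^2)$.*
2. *If $f+a+b=d+k$ with $k\ge0$, then $U(f,a)U(f,b)\le n^{2k}Q(d)$.*
3. *If $d\ge2$, some Frankl pair for $t=n-d$ has product at least $c_0Q(d)$, where $c_0>0$ is absolute.*

*Proof.* We have
$$\frac{U(f,a+1)}{U(f,a)}=(n-f-a)\frac{f+a+1}{a+1},\qquad \frac{U(f+1,a)}{U(f,a)}=(f+a+1)\frac{n-f-a}{n-f}.$$
Decreasing one of $f,a,b$ by one therefore loses a factor of at most $n^2$. This gives part 2. The first ratio decreases in $a$, so $Q$ is attained with $|a-b|\le1$.

Take such a triple for $d-1$. Increasing $f$ multiplies each factor by at least $d/4$. Increasing $a$ multiplies the product by at least $n-d$. Part 1 follows from $n+d^2\le33\max(d^2/16,\,n-d)$.

Now take such a triple for $d$. Part 3 follows from (2.1) unless $f+a=1$ or $f+b=1$. In that case $d\le3$ and $Q(d)=O(n^d)$, and the triple $(0,d,0)$ gives product $\Omega(n^d)$. ∎

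A non-empty set family $\mathcal G$ is *$r$-spread* if each set $S$ lies in at most $r^{-|S|}|\mathcal G|$ members. We use the spread lemma [1, 17] in the following form (see also [12]).

> There is an absolute constant $K_0$ with this property. If $\mathcal G$ is $r$-spread, its members have size at most $k$, $k\ge 2$, and $r\ge K_0\log k$, then a uniformly random subset of the ground set contains a member of $\mathcal G$ with probability greater than $1/2$.

Applying this to a random set and its complement shows that any two such families have a disjoint pair of members.

**Proposition 2.2.** *For each $c>0$ there are $C,\delta>0$ such that the following holds for $0<\eta\le1/4$, $n\ge n_0(c,\eta)$ and $1\le d\le n-1$. If $A,B$ are $d$-close and $|A||B|\ge cQ(d)$, then there are $f,a,b$ with $f+a+b=d$ and a matching $H$ of size $n-f$ such that:*

1. *At least $(1-\eta)|A|$ members of $A$ miss exactly $a$ cells of $H$, and at least $(1-\eta)|B|$ members of $B$ miss exactly $b$.*
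2. *$a,b\le Cdn/(n+d^2)$.*
3. *If $A\not\subseteq F(H,a)$, then $|B\cap F(H,b)|\le(1-\delta)|F(H,b)|$, and symmetrically.*

*Proof.* It suffices to prove the proposition under the hypothesis
$$P(d')\le2Q(d')\quad\text{for }0\le d'<d.\tag{2.2}$$
Indeed, $P(0)=Q(0)=1$. Given (2.2), conclusion 1 with $c=1$ and $\eta=1/4$ yields $P(d)\le\frac{16}9Q(d)$. So (2.2) follows by induction on $d$, once $n$ exceeds an absolute constant.

**Step 1: every cell is nearly always present or nearly always absent.** We claim that for each cell $e=(i,j)$,
$$|A[e]|\cdot|B\setminus B[e]|\le dP(d-1)+nP(d-2).\tag{2.3}$$

Let $\sigma\in A[e]$, $\tau\in B\setminus B[e]$ and $i'=\tau^{-1}(j)$. The permutations $\tau$ and $\tau^e$ differ only in rows $i$ and $i'$, and $\tau$ disagrees with $\sigma$ in both rows. Hence $\Delta(\sigma,\tau^e)\le d-1$. If $\tau^e$ agrees with $\sigma$ in row $i'$, then $\Delta(\sigma,\tau^e)\le d-2$.

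The pair $(\tau^e,i')$ determines $\tau$. Suppose that $\rho$ has at least $d$ preimages in $B\setminus B[e]$ under $\tau\mapsto\tau^e$. For each $\sigma\in A[e]$, one of the corresponding rows $i'$ is a row where $\rho$ and $\sigma$ agree. So these images form a family that is $(d-2)$-close to $A[e]$, and each has at most $n$ preimages. The other images form a family that is $(d-1)$-close to $A[e]$, and each has fewer than $d$ preimages. This proves (2.3).

By (2.2) and Lemma 2.1, the right side of (2.3) is at most $(2d+66)Q(d-1)$. Put $p_e=|A[e]|/|A|$ and $q_e=|B[e]|/|B|$. Using Lemma 2.1 again, and symmetry,
$$p_e(1-q_e),\ q_e(1-p_e)\ \le\ \varepsilon:=\frac{2500\,d}{c(n+d^2)}.$$
Note that
$$\varepsilon=O_c(n^{-1/2}),\qquad\varepsilon d=O_c(1).$$
It follows that either $p_e,q_e\ge1-2\varepsilon$ or $p_e,q_e\le2\varepsilon$.

The cells of the first kind form a matching $H$. Put $h=|H|$, $f=n-h$ and $\alpha(\sigma)=|H\setminus\sigma|$. Let $\sigma^*$ be the symmetric difference of $\sigma$ and $H$. For $\sigma$ uniform in $A$, or uniform in $B$,
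$$\Pr(e\in\sigma^*)\le2\varepsilon\ \text{ for every cell }e,\qquad\text{and so}\qquad\mathbb E\,\alpha(\sigma)\le2\varepsilon h.\tag{2.4}$$
Also $|\sigma^*|=f+2\alpha(\sigma)$, and
$$\Delta(\sigma,\tau)=f+\alpha(\sigma)+\alpha(\tau)-|\sigma^*\cap\tau^*|.\tag{2.5}$$
Fix $\sigma\in A$ and average (2.5) over $\tau\in B$. This gives $d\ge(\frac12-2\varepsilon)|\sigma^*|$, so $|\sigma^*|\le4d$. Therefore
$$\mathbb E_{\tau\in B}|\sigma^*\cap\tau^*|\le8\varepsilon d=O_c(1)\qquad\text{for every }\sigma\in A.\tag{2.6}$$

**Step 2: the radii.** Let $a\ge0$ be least with $\Pr_A(\alpha>a)\le\eta/2$. Define $b$ likewise for $B$. We show that $f+a+b\le d$. Implied constants in this step depend on $c$ and $\eta$.

Suppose that $f+a+b>d$. The subfamilies $\{\alpha\ge a\}\subseteq A$ and $\{\alpha\ge b\}\subseteq B$ have relative size greater than $\eta/2$. On their product,
$$1\le f+\alpha(\sigma)+\alpha(\tau)-d\le|\sigma^*\cap\tau^*|,$$
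and the right side has mean $O(1)$ by (2.6). Markov's inequality and the pigeonhole principle give $A'\subseteq A$ and $B'\subseteq B$, of relative size $\Omega(1)$, on which $\alpha$ takes constant values $a'$ and $b'$ with
$$1\le f+a'+b'-d=O(1).$$
In particular,
$$\sigma^*\cap\tau^*\ne\emptyset\qquad\text{for all }\sigma\in A',\ \tau\in B'.\tag{2.7}$$

By Lemma 2.1(2), $|A'||B'|\ge n^{-O(1)}U(f,a')U(f,b')$. With (2.1) this gives
$$|A'|\ge n^{-O(1)}U(f,a'),\qquad|B'|\ge n^{-O(1)}U(f,b').\tag{2.8}$$
By (2.4), $a'=O(\varepsilon h)$. By (2.4) and (2.7), each $\sigma\in A'$ has $2\varepsilon|\sigma^*|=\Omega(1)$, so $f+a'=\Omega(\sqrt n)$.

For any set $S$ of cells, the number of $\sigma\in A'$ with $S\subseteq\sigma^*$ is therefore at most
$$U(f,a')\Big(\frac{a'}h\Big)^{|S\cap H|}\Big(\frac{\mathrm e}{f+a'}\Big)^{|S\setminus H|}\le U(f,a')\,n^{-|S|/3}.\tag{2.9}$$
Here we first choose $H\setminus\sigma$ and then the remaining bijection, and we use $k!/(k-s)!\ge(k/\mathrm e)^s$. The same estimate holds for $B'$.

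Put $r=n^{1/6}$. Choose an inclusion-maximal set $S$ that lies in $\sigma^*$ for at least $r^{-|S|}|A'|$ members $\sigma\in A'$. By (2.8) and (2.9), $|S|=O(1)$. By maximality, the link $\mathcal G=\{\sigma^*\setminus S:\sigma\in A',\ S\subseteq\sigma^*\}$ is $r$-spread.

Delete from $B'$ every $\tau$ such that $\tau^*$ meets $S$. By (2.4), at least half of $B'$ remains. Choose a set $T$ for the remaining family in the same way. Then $|T|=O(1)$, and its link $\mathcal G'$ is $r$-spread.

Finally, delete from $\mathcal G$ the sets that meet $T$. They form a proportion at most $|T|/r\le1/2$, so what remains is $(r/2)$-spread. By the spread lemma, it has a member disjoint from some member of $\mathcal G'$. The corresponding sets $\sigma^*$ and $\tau^*$ are disjoint, contradicting (2.7).

Thus $f+a+b\le d$. Strict inequality would give $|A||B|/4\le Q(d-1)\le33Q(d)/n$, which is impossible. Similarly, if $a\ge1$, then
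$$|A\cap F(H,a-1)|\cdot|B|/2\le Q(d-1),$$
so $|A\cap F(H,a-1)|\le66|A|/(cn)\le\eta|A|/2$. The same holds for $B$. This proves conclusion 1. Now (2.4) gives $a,b\le3\varepsilon h$, which proves conclusion 2.

**Step 3: a member outside $F(H,a)$.** Implied constants now depend only on $c$.

First, $f+b\ne1$. If $(f,b)=(0,1)$, no permutation misses exactly $b$ cells of $H$. If $(f,b)=(1,0)$, the unique cell completing $H$ would have $q_e\ge3/4$ and would belong to $H$.

Suppose that $\sigma\in A$ and that $X=H\setminus\sigma$ has $|X|>a$. By (2.5) and (2.6), $|X|\le a+b+O(1)$.

A proportion $\Omega(1)$ of the $b$-subsets $Y\subseteq H$ avoid $X$. This is trivial if $b=0$. If $b\ge1$, then $\varepsilon h\ge1/3$, so $|X|=O(\varepsilon h)$. The proportion is then at least
$$(1-O(\varepsilon))^b=\exp(-O(\varepsilon^2h))=\Omega(1).$$

For each such $Y$, complete $H\setminus Y$ to a permutation $\tau$ without using any further cell of $\sigma$. There are at least $(f+b)!/3$ ways to do this. Since $Y\subseteq\sigma$, we have $H\setminus\tau=Y$. So these are distinct members of $F(H,b)$, and there are $\Omega(U(f,b))$ of them. Each satisfies
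$$|\sigma\cap\tau|=h-|X|-b<n-d,$$
so none belongs to $B$. This proves conclusion 3. ∎

## 3. Proofs of Theorems A and B

Put $d=n-t$. For $|H|=t+2$ we have $|F(H,1)|=(t+2)(d-1)!-(t+1)(d-2)!$. Hence
$$|F(H,1)|-d!=(d-2)!\,\big[(t-d)(d-2)+d-3\big].\tag{3.1}$$
This is negative for $t<d$. It is positive for $3\le d\le t$ and $n\ge7$.

**Proof of Theorem A.** The cases $d\le1$ are trivial. For $d\ge2$, a maximizing pair has $|A||B|\ge c_0Q(d)$ by Lemma 2.1. Apply Proposition 2.2 with $c=c_0$, choosing $\eta$ so that $(1-\eta)^2>1-\delta$.

If $A\not\subseteq F(H,a)$ or $B\not\subseteq F(H,b)$, then
$$|A||B|\le\frac{1-\delta}{(1-\eta)^2}\,|F(H,a)|\,|F(H,b)|,$$
contradicting maximality. So both inclusions hold, and by maximality they are equalities.

Now let $t<d$. Then $a,b=O(1)$ by conclusion 2. By (2.1),
$$\frac{|A||B|}{d!^2}\le\binom{t+a+b}a\binom{t+a+b}b\frac{(d-a)!\,(d-b)!}{d!^2}\le\frac{1+o(1)}{a!\,b!}.$$
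The left side is at least 1, so $a,b\le1$. The case $a=b=1$ is excluded by (3.1). If $\{a,b\}=\{0,1\}$, the left side equals $((t+1)d-t)/d^2<1$. Hence $a=b=0$. ∎

**Proof of Theorem B.** If $t\ge d$, then every largest $t$-intersecting family is non-trivial by (3.1), and (KKLS) applies.

Let $t<d$, and let $A$ be a largest non-trivial family. Then
$$|A|\ge|\mathcal D|=d!-D_d-D_{d-1}+t=(1-1/\mathrm e+o(1))\,d!.$$
By Theorem A and Lemma 2.1, $Q(d)\le d!^2/c_0$. Apply Proposition 2.2 to $(A,A)$ with $c=c_0/4$ and $\eta<\min(\delta,0.01)$. Conclusion 1 forces $a=b$.

Suppose that $a\ge1$. Then $F(H,a)$ is non-trivial, so $|A|\ge|F(H,a)|$. If $A\not\subseteq F(H,a)$, we would have $|A|\le\frac{1-\delta}{1-\eta}|F(H,a)|$, a contradiction. Hence $A=F(H,a)$.

Suppose that $a=0$. We adapt the final argument of [5]. The family $A_0=A\cap F(H,0)$ has size at least $0.6\,d!$. Regard its members as bijections of the $d\times d$ block left free by $H$. For $\tau\in A\setminus A_0$, let $I(\tau)$ be the set of cells of $\tau$ in this block.

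If $\tau$ misses $k$ cells of $H$, then every member of $A_0$ contains at least $k$ cells of $I(\tau)$. At most $d!/k!$ bijections do so, and therefore $k=1$. Thus $|I(\tau)|=d-1$. Moreover $\tau$ is determined by $I(\tau)$ and the missed cell, so at most $t$ permutations share one value of $I(\tau)$.

If only one value occurs, then $A$ lies in a double translate of $\mathcal D$, and we are done.

Suppose that two values $I\ne I'$ occur. Exactly $|\mathcal D|-t$ bijections meet $I$. At least $D_{d-1}$ of them contain a fixed cell of $I\setminus I'$ and avoid $I'$, so they are not in $A_0$. Hence $|A\setminus A_0|\ge D_{d-1}$, and at least $D_{d-1}/t\ge(d-2)!/3$ values occur.

At most $d\cdot d!/\lceil\sqrt d\,\rceil!$ matchings of size $d-1$ share $\sqrt d$ or more cells with $I$. So some value $J$ has $|I\cap J|<\sqrt d$. Then $I\cup J$ has $(2+o(1))d$ cells, with at most two in each row and column. The number of these cells in a random bijection has $j$th factorial moment $2^j+o(1)$ for each fixed $j$. It is therefore zero with probability $\mathrm e^{-2}+o(1)$. Every member of $A_0$ meets both $I$ and $J$, so
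$$|A_0|\le(1-2/\mathrm e+\mathrm e^{-2}+o(1))\,d!<0.6\,d!.$$
This is a contradiction. ∎

## 4. Proof of Theorem D

We use induction on $m$, and then on $|A|$. The case $m=1$ says that $2E(A)\le|A|^2-|A|$, which is clear.

Let $m\ge2$, $M=m!$ and $\Phi=\Phi_m$. For every family $C$ of size $xM$,
$$\Phi(C)=\Phi_{m-1}(C)+(m-1)x(1-x)M\ge(m-1)x(1-x)M.\tag{4.1}$$
Each member of $C'=C\setminus C[e]$ has at most one neighbour in $C[e]$. Hence
$$\Phi(C)\ge\Phi(C[e])+\Phi(C')-2\Big(1-\frac{|C[e]|}M\Big)|C'|.\tag{4.2}$$

If a cell belongs to every member of $A$, delete its row and column. We may thus assume that every $A[e]$ is a proper subset of $A$. Write $|A|=aM$, where $a$ is now real.

**Two estimates.** Suppose that $n\ge3$ and that $|A[e]|<M$ for all $e$. In a given row, let the non-empty sets $A[e]$ have sizes $x_1M\ge x_2M\ge\cdots$. Remove the first $h\ge1$ of them in turn. By (4.1), (4.2), and induction applied to the remainder,
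$$\frac{\Phi(A)}M\ge\sum_{j\le h}(1-x_j)\Big((m-1)x_j-2\sum_{l>j}x_l\Big).$$
The weights $x_j/(1-x_j)$ are non-increasing. Abel summation with these weights gives
$$m\sum_jx_j^2-a^2\le\frac{x_1}{1-x_1}\cdot\frac{\Phi(A)}M.\tag{4.3}$$

Next, each edge of $A$ lies in exactly $n-2$ of the sets $A[e]$. If $|A[e]|=xM$, then (4.1) gives $2E(A[e])\le\big((\binom m2-m)x+mx^2\big)M$. So if every row satisfies $m\sum_jx_j^2\le a\beta$, then
$$\frac{2E(A)}{|A|}\le\frac n{n-2}\Big(\binom m2-m+\beta\Big).\tag{4.4}$$

**The inequality.** By (4.1) we may assume that $a>1$, so $n\ge m+1$.

The second largest eigenvalue of the transposition graph is $\binom n2-n$ [4]. Hence $2E(A)\le(\binom n2-n)|A|+n|A|^2/n!$. For $n=m+1$ this is the required inequality.

Let $n\ge m+2$ and suppose that $\Phi(A)<0$. By (4.2) and induction, $|A[e]|<M$ for all $e$. By this and (4.3), we may take $\beta=\min(a,m)$ in (4.4). Then
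$$\frac{2E(A)}{|A|}\le\frac{m+2}m\Big(\binom m2-m+\beta\Big)=\binom m2-3+\beta+\frac{2\beta}m\le\binom m2-1+a.$$
This says that $\Phi(A)\ge0$, a contradiction.

**Stability.** Let $m\ge7$ and $0<a\le1$, and use induction on $|A|$. If at most $m$ rows remain after deleting common cells, then $A$ already lies in a suitable coset. So assume that $n\ge m+1$.

Suppose that some cell has $|A[e]|=xM$ with $x\ge3/(m+1)$. Put $y=a-x$, so that $1-y\ge x$. By (4.2), and (4.1) applied to $A\setminus A[e]$,
$$\Phi(A)\ge\Phi(A[e])+yM\big((m-1)x-2(1-x)\big)\ge\Phi(A[e])+|A\setminus A[e]|.$$
Induction applied to $A[e]$ finishes this case.

Otherwise $x_1/(1-x_1)\le3/5$ in every row. Put $\gamma=\Phi(A)/|A|$. By (4.3), we may take $\beta=a+3\gamma/5$ in (4.4). Since $\frac n{n-2}\le\frac{m+1}{m-1}$, this gives
$$a-\gamma\le\frac{m+1}{m-1}\Big(a-1+\frac{3\gamma}5\Big)\le a-1+\frac{4\gamma}5.$$
Hence $\gamma\ge5/9$. Then $|A|\le2\Phi(A)$, and any coset will do. ∎

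## 5. Proof of Theorem C

Put $m=n-t$. Then $m\ge17$ and $18\le n\le2m-16$. We shall prove:

$$\text{if $A$ is $t$-intersecting and $|A|=m!$, then }\ \Phi_m(A)\le0.14\,m!.\tag{5.1}$$

This suffices. Theorem D gives a $t$-coset $K$ with $|K\setminus A|=|A\setminus K|\le0.28\,m!$. But every $\tau\notin K$ agrees in fewer than $t$ places with at least $D_m\ge m!/3$ members of $K$. Hence $A=K$, and no permutation can be added to $A$.

### 5.1 Two character identities

We use standard facts about the characters $\chi^\lambda$ of symmetric groups [15]. Let $f^\lambda=\chi^\lambda(1)$ and $g(\lambda)=f^\lambda/|\lambda|!$. Let $\kappa(\lambda)$ be the sum of the contents of $\lambda$, which is the eigenvalue of the transposition graph on the $\lambda$-component [4]. Put $v=\kappa-\binom m2$.

For a function $h$ on partitions, let $\partial h(\lambda)$ be the sum of $h$ over the partitions obtained by adding one box to $\lambda$. Evaluating the induced character of $\chi^\lambda$ at the identity and at a transposition gives
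$$\partial g=g,\qquad\partial(vg)=vg.$$

Encode $\lambda$ by the sequence $x_i=\lambda_i-i+1$, $i\ge1$. Extend each function $h$ antisymmetrically to all integer sequences with $x_i=1-i$ for large $i$. Then $\partial h(x)=\sum_ih(x+\mathbf u_i)$, where $\mathbf u_i$ is the $i$th unit vector.

Define $c_0(y)=-\mathbf 1[y\ge m]$ and $c_{k+1}(y)=c_k(y)-c_k(y+1)$. For $k\ge1$ this gives
$$c_k(m-j)=(-1)^{j-1}\binom{k-1}{j-1}\quad(1\le j\le k),$$
and $c_k=0$ elsewhere. For $h\in\{g,vg\}$, put
$$Z_k(x)=\sum_ic_k(x_i)\,h(x+k\mathbf u_i),\qquad W_h=\sum_{k\ge0}\binom{t+k-1}kZ_k.$$

Let $h_{ij}$ be the hook lengths in row $i$ of $\lambda$. Then
$$\rho_{i,k}:=\frac{g(x+k\mathbf u_i)}{g(x)}=\frac1{k!}\prod_{j\le\lambda_i}\frac{h_{ij}}{h_{ij}+k}\ \prod_{l<i}\Big(1-\frac k{x_l-x_i}\Big).\tag{5.2}$$
To see this, use the formula $g(x)=\prod_{l<j\le L}(x_l-x_j)\big/\prod_{j\le L}(x_j+L-1)!$ for large $L$. The rows above $i$ give the last product. The other factors are evaluated by the hook formula for $(\lambda_i,\lambda_{i+1},\dots)$.

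For fixed $x$, (5.2) shows that $|Z_k(x)|\le O(1)^k/k!$. So all series below converge absolutely.

Since $\partial h=h$,
$$\partial Z_k(x)=\sum_i\Big[c_k(x_i)h(x+k\mathbf u_i)-\big(c_k(x_i)-c_k(x_i+1)\big)h(x+(k+1)\mathbf u_i)\Big].$$
That is, $\partial Z_k=Z_k-Z_{k+1}$. As $\sum_k\binom{t+k-1}kz^k=(1-z)^{-t}$, it follows that $\partial^tW_h=Z_0$.

Among partitions of $m$, the function $Z_0$ is supported on $(m)$. By the branching rule, every permutation $\gamma$ with at least $t$ fixed points therefore satisfies
$$\sum_{\lambda\vdash n}W_h(\lambda)\chi^\lambda(\gamma)=-h((m)).\tag{5.3}$$

Let $A$ be as in (5.1). The proportion of $\|1_A\|^2$ in the $\lambda$-component is
$$\pi(\lambda)=\frac{g(\lambda)}{|A|}\sum_{\sigma,\tau\in A}\chi^\lambda(\sigma^{-1}\tau).$$
This is a probability distribution, and $\mathbb E_\pi\kappa=2E(A)/|A|$. Define
$$\varphi=1+W_g/g,\qquad\psi=v+W_{vg}/g.$$
Summing (5.3) over $\gamma=\sigma^{-1}\tau$ gives
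$$\mathbb E_\pi\varphi=0,\qquad\mathbb E_\pi\psi=\mathbb E_\pi v=-\Phi_m(A)/m!.\tag{5.4}$$

### 5.2 Bounds on the terms

Fix $\lambda\vdash n$. For $k\ge1$ put $T_{i,k}=\binom{t+k-1}kc_k(x_i)\rho_{i,k}$. We have $\lambda_2\le m-8$, and $|v|\le(n+k)^2$ on partitions of $n+k$. Hence
$$\varphi=\mathbf 1[\lambda_1<m]+\sum_{i,k}T_{i,k},\qquad|\psi|\le n^2\,\mathbf 1[\lambda_1<m]+\sum_{i,k}|T_{i,k}|(n+k)^2.$$

Call $q=m-\lambda_i$ the *gap* of row $i$, where empty rows are included. The term $T_{i,k}$ vanishes unless $q\ge1$ and $k\ge q+i-1$.

**Lemma 5.1.** *With $\omega=\max(2,q-11)$,*
$$|T_{i,k}|\le\frac1{k!}\binom{k-1}{q+i-2}\binom k{i-1}\binom{\omega+k-1}k.$$

*Proof.* The differences $x_l-x_i$ with $l<i$ are distinct positive integers. Since $x_i+k\ge m>x_2$, at most one of them is $k$ or more. So the last product in (5.2) has absolute value at most
$$\max\Big\{\binom{k-1}{i-1},\binom{k-1}{i-2}\Big\}\le\binom k{i-1}.$$

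Put $r=\lambda_i$. Then $t\le r+\omega-5$ and $n\le2r+2\omega+6$. If $r=0$, then $t\le\omega$ and we are done.

Otherwise, the hooks of row $i$, read from the right, are $j+z_j$ for $1\le j\le r$. The leg lengths $z_j$ are non-decreasing and have sum at most $n-r$. The function $y\mapsto\log\frac y{y+k}$ is increasing and concave. The tangent-line bound and Chebyshev's sum inequality therefore give the following.

> $(*)$ On any interval of indices $j$, replacing all $z_j$ by an upper bound for their mean does not decrease $\prod_j\frac{j+z_j}{j+z_j+k}$.

With $w=n/r$, the hook product in (5.2) is thus at most $\prod_{l=0}^{k-1}\frac{w+l}{r+w+l}$. It remains to check that
$$(t+l)(w+l)\le(\omega+l)(r+w+l).$$
The right side minus the left side is $\omega r-(t-\omega)w+l(\omega+r-t)$. This is clearly non-negative if $t\le\omega$. If $t>\omega$, it is non-negative because
$$\omega r^2-(t-\omega)n\ge\omega r^2-(r-5)(2r+2\omega+6)=(\omega-2)(r^2-2r+10)+50.\qquad∎$$

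Put $\theta_q=\binom{\omega+q-1}q/q!$. The ratio $\theta_{q+1}/\theta_q$ equals
$$\frac{q+2}{(q+1)^2}\quad(q\le12),\qquad\frac{4q+2+132/(q-11)}{(q+1)^2}\quad(q\ge13).$$
It is at most $2/3$ for $q\ge8$, at most $1/2$ for $q\ge14$, and at most $1/3$ for $q\ge16$. Also
$$\theta_8=\frac9{8!},\qquad\theta_{14}=\frac{120}{14!},\qquad\theta_{16}=\frac{4845}{16!}<2.32\cdot10^{-10}.$$

**Rows with a given gap $q\ge8$.** Write $k=q+l$. By Lemma 5.1 and Vandermonde's identity, the sum of $|T_{i,k}|$ over these rows is at most
$$s_l=\frac1{k!}\binom{2k}l\binom{\omega+k-1}k.$$
Here $s_0=\theta_q$, and
$$\frac{s_{l+1}}{s_l}=\frac{(2k+2)(2k+1)(\omega+k)}{(l+1)(k+q+1)(k+1)^2}\le\frac4{l+1}.$$
Also $(n+k)^2\le4n^2\mathrm e^{l/18}$. Since $\mathrm e^4<55$ and $\exp(4\mathrm e^{1/18})<70$, these rows satisfy
$$\sum|T_{i,k}|\le55\,\theta_q,\qquad\sum|T_{i,k}|(n+k)^2\le280\,n^2\theta_q.\tag{5.5}$$
Summed over all $q\ge8$, the two bounds are less than $0.04$ and $0.2n^2$.

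**A row with gap $1\le q\le7$.** This must be the first row. Its terms have sign $(-1)^{q-1}$, and Lemma 5.1 gives $|T_{1,q+l}|\le\theta_q/l!$. Hence
$$\sum_k|T_{1,k}|\le\mathrm e\,\theta_q,\qquad\sum_k|T_{1,k}|(n+k)^2\le n^2\theta_q\Big(1+\frac q{18}\Big)^2\exp(\mathrm e^{1/9})<7n^2.$$

Consequently, for every $\lambda\vdash n$,
$$|\varphi|\le7,\qquad|\psi|\le9n^2.\tag{5.6}$$

### 5.3 Conclusion

Put $\xi=\psi+\frac94n^2m\,\varphi$. By (5.4), it suffices to prove that $\mathbb E_\pi\xi\ge-0.14$. By (5.6), $\xi\ge0$ whenever $\varphi\ge4/m$.

**Case 1: $\lambda_1<m$ and $\lambda_1\ne m-2$.** The only negative contributions from gaps below 8 have $q=4$ or $q=6$. So $\varphi\ge1-\mathrm e\theta_4-0.04>0.39>4/m$, and $\xi\ge0$.

**Case 2: $\lambda_1=m-2$ and $\lambda_2\le5m/6$.** Since also $\lambda_2\le m-14$, we have $\lambda_1-\lambda_2\ge p:=\lceil m/7\rceil$. Thus the $p$ rightmost legs in row 1 are zero. The other legs have mean at most $(m-14)/(m-2-p)\le2$. By $(*)$,
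$$|T_{1,k}|\le\frac{k-1}{k!}\prod_{l=0}^{k-1}\frac{t+l}{m+1+l}\Big(1+\frac2{p+1+l}\Big).$$
With $y=m+1+l$, each factor is at most $(1-17/y)(1+14/y)\le1-3/y$. Since $\sum_{k\ge2}(k-1)/k!=1$,
$$\sum_k|T_{1,k}|\le\Big(1-\frac3{m+1}\Big)\Big(1-\frac3{m+2}\Big)\le1-\frac5m.$$
All other gaps are at least $q=\max(14,\lceil m/6\rceil)$. By (5.5), those rows contribute at most $110\,\theta_q\le1/(6q)\le1/m$. So again $\varphi\ge4/m$ and $\xi\ge0$.

**Case 3: $\lambda_1\ge m$ and $\lambda_2\le5m/6$.** Every contributing gap is at least $q=\max(16,\lceil m/6\rceil)$. By (5.5),
$$|\xi|\le\theta_q\,n^2(420+186m)\le\theta_q\,(12q-16)^2(420+1116q).$$
The right side decreases for $q\ge16$, and at $q=16$ it is less than $0.132$.

**Case 4: $\lambda_1\ge m-2$ and $\lambda_2>5m/6$.** Since $\lambda_2\le m-14$, this requires $m\ge85$. Then
$$\lambda_2!\ge(\lambda_2/\mathrm e)^{\lambda_2}\ge26^{5m/6}\ge15^m.$$
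Write $\lambda=(\lambda_1,\lambda_2,\nu)$ with $\nu\vdash j$. We have
$$\pi(\lambda)\le\frac{m!\,(f^\lambda)^2}{n!},\qquad f^\lambda\le\binom n{\lambda_1,\lambda_2,j}f^\nu,\qquad\sum_{\nu\vdash j}(f^\nu)^2=j!.$$
The total probability of this case is therefore at most
$$\sum_{\lambda_1,\lambda_2}\frac{m!}{\lambda_1!\,\lambda_2!}\binom n{\lambda_1,\lambda_2,j}\le\frac{m^2\,3^n}{15^m}\le m^2(0.6)^m.$$
By (5.6), $|\xi|\le68m^3$. So this case contributes at most $68m^5(0.6)^m<10^{-6}$ in absolute value.

The four cases give $\mathbb E_\pi\xi\ge-0.14$. This proves (5.1), and hence Theorem C. ∎
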